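\documentclass[12pt]{article}
\usepackage{fullpage,booktabs,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\let\tilde\widetilde
\let\hat\widehat

\begin{document}

\begin{center}
{\Large\bf The Exact Critical Separation\\[4pt] for Testing Binomial Random Effects}

\vspace{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that $n$ studies each report a binomial count out of $t$ trials, with success probabilities drawn from an unknown mixing distribution. We ask how far this distribution must be from a reference, in the 1-Wasserstein distance, for a test to detect the difference. Kania, Wasserman and Balakrishnan found the order of the worst-case separation when $t\lesssim n^{1/4-\delta}$ or $t\gtrsim n$. We determine the separation up to a factor $1+o(1)$ as $n$ and $t$ grow, with no restriction on their relative size. It is asymptotic to $\pi/(2t)$ for $t\le\log_4 n$ and to $\pi/(2\sqrt{t\log n})$ for $\log n\ll t\ll n/\log n$. We also obtain the parametric constant and both transitions between regimes. The main tool is an extension of Favard's approximation theorem to random functions.
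\end{abstract}

\section{Introduction}

Examination scores and event counts from clinical studies often consist of many units, each observed through a limited number of binary trials. A standard description of such data \citep{lord} is the binomial mixture
\begin{equation}\label{eq:model}
X_i\mid p_i\sim\mathrm{Bin}(t,p_i),\qquad p_i\sim\nu,\qquad 1\le i\le n,
\end{equation}
with independent units and a mixing distribution $\nu$ on $[0,1]$. Checking a proposed mixing distribution $\nu_0$ against the data leads to the hypotheses
\begin{equation}\label{eq:hyp}
H_0:\nu=\nu_0\quad\text{versus}\quad H_1:W_1(\nu,\nu_0)\ge\epsilon .
\end{equation}
\citet{kwb} studied the smallest $\epsilon$ at which \eqref{eq:hyp} can be tested for every $\nu_0$. They showed that this critical separation satisfies
\begin{equation}\label{eq:kwb}
\epsilon_*(n,t)\gtrsim\max\Big(\frac1t,\ \frac1{\sqrt{t\log n}},\ \frac1{\sqrt n}\Big),
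\end{equation}
and they gave a test attaining this order outside the range $n^{1/4-\delta}\lesssim t\lesssim n$.

The same orders occur in estimation. \citet{tian} obtained the rate $1/t$ for $t\lesssim\log n$. \citet{vinayak} obtained $(t\log n)^{-1/2}$ for $\log n\lesssim t\lesssim n^{2/9-\delta}$, and \citet{musco} extended this range to $n^{1/4-\delta}$. These analyses rest on bounds for the coefficients of approximating polynomials. \citet{han} proved much stronger bounds of this kind for the Poisson model and remarked that their proof adapts to the binomial model. \citet{lee} recently found the minimax rates for estimating a smooth mixing density at a point. All these results hold up to unspecified constants. Exact testing constants are known in some other indirect problems, such as $L_2$ testing in density deconvolution \citep{butucea}.

In this work, we find the exact asymptotic value of $\epsilon_*(n,t)$.

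\subsection{Summary of main contributions}

We answer two questions:
\begin{itemize}
\item[(i)] What is the critical separation, including its constant, for arbitrary $n$ and $t$ tending to infinity?
\item[(ii)] Which statistics attain it?
\end{itemize}

The answer to the first question is governed by an effective number of moments $k_*$, defined by an entropy equation. For $t\ll n/\log n$, the critical separation is asymptotic to $\pi/(2k_*)$, whatever the error levels. For larger $t$, sampling noise adds a term given by a finite-dimensional Gaussian testing problem. Theorem~\ref{thm:main} covers all cases with one formula. In particular, \eqref{eq:kwb} gives the correct order throughout the range left open by \citet{kwb}.

For the second question, there is an obstacle that does not affect rates. One fixed polynomial moment can be checked up to degree $k_*$. A chi-squared statistic checks all moments at once, but it pays for its degrees of freedom, and when $t$ is close to $n$ it reaches only degree $\frac{\sqrt3}2k_*$. We prove that a \emph{single} additional moment, chosen according to $\nu_0$, makes up the entire loss. This follows from Theorem~\ref{thm:favard}, an approximation theorem for random Lipschitz functions.

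\medskip\noindent\textbf{Outline.} Section~\ref{sec:framework} sets up the problem. Section~\ref{sec:gof} states the main result and describes the tests and the least favorable distributions. Section~\ref{sec:discussion} discusses what remains open. All proofs are in the supplementary material.

\medskip\noindent\textbf{Notation.} The symbol $\pi$ always denotes the number. We write $a\sim b$ if $a/b\to1$, $a\ll b$ if $a/b\to0$, and $a\wedge b=\min(a,b)$. The letter $C$ denotes universal constants, and a subscript indicates further dependence. Bounds on degrees need not be integers. Sup norms of algebraic polynomials are taken over $[0,1]$, and $B_j(p)=\binom tjp^j(1-p)^{t-j}$.

\section{The minimax framework}\label{sec:framework}

Let $P_\nu$ be the law of $X_i$ in \eqref{eq:model} and $\tilde P_\nu$ the law of $X_i/t$. The distance $W_1(\nu,\nu_0)$ is the $L_1$ distance between the distribution functions. It is also the maximum of $\int f\,d(\nu-\nu_0)$ over 1-Lipschitz $f$, and a maximizer is called a witness function.

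Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. Tests may be randomized. A test $\psi$ is valid for $\nu_0$ if $P_{\nu_0}^n(\psi=1)\le\alpha$. The critical separation is
\[
\epsilon_*(n,t)=\inf\Big\{\epsilon:\ \sup_{\nu_0}\ \inf_{\psi\text{ valid}}\ \sup_{W_1(\nu,\nu_0)\ge\epsilon}P_\nu^n(\psi=0)\le\beta\Big\}.
\]
Our formula for it has two ingredients.

\paragraph{The effective number of moments.} For $0\le\kappa\le1$, let
\begin{equation}\label{eq:I}
I(\kappa)=\tfrac{1+\kappa}2\log(1+\kappa)+\tfrac{1-\kappa}2\log(1-\kappa)
=\sup_{y\ge0}\{\kappa y-\log\cosh y\}=\sum_{j\ge1}\frac{\kappa^{2j}}{2j(2j-1)},
\end{equation}
and define
\[
k_*=k_*(n,t)=\max\{k\in[0,t]:\ 2t\,I(k/t)\le\log n\}.
\]
Then $k_*=t$ exactly when $t\le\log_4n$. The series in \eqref{eq:I} gives
\[
t\wedge\sqrt{t\log_4n}\le k_*\le t\wedge\sqrt{t\log n},
\]
and $k_*\sim\sqrt{t\log n}$ when $t\gg\log n$.

\paragraph{A Gaussian testing problem.} Let $\sigma=\sum_{i=1}^mw_i\delta_{p_i}$ be a distribution on $[0,1]$ with $2\le m<\infty$ distinct atoms. For $u\in\R^m$ with $\sum_iu_i=0$, put
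\[
F_u(x)=\sum_{p_i\le x}u_i,\qquad |u|_\sigma=\int_0^1|F_u(x)|\,dx .
\]
Suppose that we observe $u+\zeta$, where $\zeta\sim N(0,\mathrm{diag}(w)-ww^\top)$. Let $\rho(\sigma)$ be the infimum of those $r$ for which $u=0$ can be tested against $|u|_\sigma\ge r$ with errors at most $\alpha$ and $\beta$. It is positive because $\alpha+\beta<1$. Let $\rho_*=\sup_\sigma\rho(\sigma)$.

For a standard normal variable $Z$, define $z,\theta>0$ by
\[
P(|Z|>z)=\alpha,\qquad P(|\theta+Z|\le z)=\beta .
\]

\begin{lemma}\label{lem:rho}
We have $\theta/2\le\rho_*<\infty$. If $\alpha\le0.2$ and $\beta\le0.4$, then $\rho_*=\theta/2$.
\end{lemma}

The proof is in Appendix~\ref{app:gauss}.

\section{Goodness-of-fit testing}\label{sec:gof}

Write $S(\nu)=\int\sqrt{p(1-p)}\,d\nu(p)$. The following is our main result.

\begin{theorem}\label{thm:main}
As $n\wedge t\to\infty$,
\[
\epsilon_*(n,t)\sim\bar\epsilon(n,t):=\sup_\sigma\Big\{\frac{\pi\,S(\sigma)}{k_*(n,t)}+\frac{\rho(\sigma)}{\sqrt n}\Big\},
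\]
where $\sigma$ ranges over the finitely supported distributions on $[0,1]$ with at least two atoms.
\end{theorem}

Since $\sup_\sigma S(\sigma)=1/2$, we have
\begin{equation}\label{eq:sandwich}
\max\Big(\frac\pi{2k_*},\frac{\rho_*}{\sqrt n}\Big)\le\bar\epsilon(n,t)\le\frac\pi{2k_*}+\frac{\rho_*}{\sqrt n}.
\end{equation}
The individual regimes follow from this and the properties of $k_*$.

\begin{corollary}\label{cor:regimes}
As $n\wedge t\to\infty$,
\[
\epsilon_*(n,t)\sim
\begin{cases}
\dfrac\pi{2t}&\text{for }t\le\log_4n,\\[10pt]
\dfrac\pi{2t\,I^{-1}\big(\frac{\log n}{2t}\big)}&\text{for }\log_4n\le t\ll n/\log n,\\[14pt]
\dfrac1{\sqrt n}\,\displaystyle\sup_\sigma\Big\{\frac{\pi S(\sigma)}{\sqrt\tau}+\rho(\sigma)\Big\}&\text{for }t\sim\tau n/\log n,\ 0<\tau<\infty,\\[12pt]
\dfrac{\rho_*}{\sqrt n}&\text{for }t\gg n/\log n.
\end{cases}
\]
For $t\gg\log n$, the second expression is asymptotic to $\pi/(2\sqrt{t\log n})$. For $\alpha\le0.2$ and $\beta\le0.4$, the last one equals $\theta/(2\sqrt n)$.
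\end{corollary}

Sections~\ref{sec:witness}--\ref{sec:coarse} construct the test, and Section~\ref{sec:lower} describes the matching lower bound.

\subsection{Approximating a random witness function}\label{sec:witness}

The theorem of \citet{favard} and \citet{ak} says that a $2\pi$-periodic 1-Lipschitz function lies within $\pi/(2k)$ of a trigonometric polynomial of degree less than $k$, and that the constant is best possible. In a testing problem, a prior on the alternatives makes the witness function random. We show that the same constant remains available, in the one-sided form needed here, when the highest frequencies of the approximation must be nonrandom.

\begin{theorem}\label{thm:favard}
Let $k>0$, and let $g$ be drawn at random from a finite set of real $2\pi$-periodic 1-Lipschitz functions. Then $g=A+H+R$, where $A$ is a random real trigonometric polynomial of degree at most $\frac{\sqrt3}2k$, $H$ is a nonrandom real trigonometric polynomial of degree at most $k$, and, at every point,
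\[
R\le\frac\pi{2k},\qquad E[R]\ge-\frac\pi{2k},\qquad |H|+|R|\le\frac Ck .
\]
\end{theorem}

The proof, in Appendix~\ref{app:favard}, adds to the classical linear approximation a correction that is quadratic in $g$.

Let $\norm{\nu-\nu_0}_{(k)}$ be the maximum of $\int q\,d(\nu-\nu_0)$ over polynomials $q$ of degree at most $k$ with $\norm q_\infty\le1$. Theorem~\ref{thm:favard} and the minimax theorem give the following inequality, proved in Appendix~\ref{app:w1}.

\begin{proposition}\label{prop:w1}
Let $\eta\in(0,1)$, and let $k$ be large enough in terms of $\eta$. For every $t$ and $\nu_0$, there is a polynomial $h$ of degree at most $k$, with $\norm h_\infty\le C/k$, such that every $\nu$ satisfies
\begin{multline}\label{eq:w1}
W_1(\nu,\nu_0)\le\frac\pi k\big(S(\nu_0)+\eta\big)+\int h\,d(\nu-\nu_0)\\
+C\Big(\frac1k+\frac1{\sqrt t}\Big)\norm{\nu-\nu_0}_{(\sqrt3k/2)}+W_1(\tilde P_\nu,\tilde P_{\nu_0}).
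\end{multline}
\end{proposition}

The point is that $h$ does not depend on $\nu$. We test each of the last three terms separately.

\subsection{The moment test and the chi-squared test}\label{sec:tests}

A polynomial $q$ of degree at most $t$ has a unique expansion $q=\sum_jq^\sharp(j)B_j$, and $q^\sharp(X_i)$ is unbiased for $\int q\,d\nu$. The size of this estimator explains the definition of $k_*$.

\begin{lemma}\label{lem:coef}
Let $\eta\in(0,1)$ and $\kappa\in[0,1]$. If $q$ has degree at most $(1-\eta)\kappa t$, then
\[
\max_j|q^\sharp(j)|\le\sqrt{\pi/\eta}\;e^{(1-\eta)tI(\kappa)}\norm q_\infty .
\]
\end{lemma}

Fix $\eta$, set $k=(1-\eta)k_*$ and $k_0=\frac{\sqrt3}2k$, and take $h$ from Proposition~\ref{prop:w1}. The moment test $\psi_1$ rejects when
\[
\frac1n\sum_{i=1}^nh^\sharp(X_i)-\int h\,d\nu_0>\frac{n^{-\eta/4}}k .
\]

For the chi-squared test, consider the space $\{q^\sharp:\deg q\le k_0\}$, of dimension $N=\lfloor k_0\rfloor+1$. Choose a distribution on $\{0,\dots,t\}$ that maximizes the Gram determinant of a basis. Let $v=(v_1,\dots,v_N)^\top$ be an orthonormal basis under that distribution. The first-order condition for the maximum gives $|v(j)|^2\le N$ for all $j$ \citep{kw}. Take three disjoint blocks of $\lfloor n/3\rfloor$ observations. Let $\hat\Sigma$ be the average of $vv^\top$ over the first block. Let $\hat\Delta_2$ and $\hat\Delta_3$ be the averages of $v-E_{P_{\nu_0}}[v]$ over the other two. The test $\psi_2$ rejects when
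\[
\hat\Delta_2^\top\big(\hat\Sigma+\log n\cdot\mathrm{Id}\big)^{-1}\hat\Delta_3>\frac{\sqrt N\log n}n .
\]

\begin{lemma}\label{lem:tests}
Let $n\wedge t\to\infty$ with $t\le n$. The following errors tend to zero, uniformly in $\nu_0$ and $\nu$:
\begin{itemize}
\item[(a)] the type I errors of $\psi_1$ and $\psi_2$;
\item[(b)] the type II error of $\psi_1$, when $\int h\,d(\nu-\nu_0)\ge2n^{-\eta/4}/k$;
\item[(c)] the type II error of $\psi_2$, when $\norm{\nu-\nu_0}_{(k_0)}\ge n^{-\eta/4}$.
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:upper}.

\subsection{The test based on observed proportions}\label{sec:coarse}

The last term of \eqref{eq:w1} concerns the directly observed proportions $X_i/t$. Rounding them to a fixed grid leads to the Gaussian problem of Section~\ref{sec:framework}.

\begin{lemma}\label{lem:coarse}
Let $\eta\in(0,1)$, and consider a sequence of triples $(n,t,\nu_0)$ along which $n\wedge t\to\infty$ and $\nu_0\to\nu_\infty$ weakly. There are a number $\delta>0$, a finitely supported $\sigma$ with at least two atoms and $W_1(\sigma,\nu_\infty)\le2\eta$, and tests $\psi_3$ with the following property. Eventually, $\psi_3$ has type I error at most $\alpha-\delta$, and type II error at most $\beta$ for all $\nu$ such that
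\[
\sqrt n\,W_1(\tilde P_\nu,\tilde P_{\nu_0})\ge2\eta+\frac{1+\eta}{1-\eta}\big(\rho(\sigma)+\eta\big).
\]
\end{lemma}

Appendix~\ref{app:upper} proves the lemma and shows that the test $\max(\psi_1,\psi_2,\psi_3)$ gives the upper bound in Theorem~\ref{thm:main}.

\subsection{Lower bounds on the critical separation}\label{sec:lower}

The lower bound uses measures on interlacing Chebyshev nodes, in the spirit of the moment-matching construction of \citet{kong}. We replace each atom of $\sigma$ by a narrow cluster of nodes, taken from a grid of slightly more than $k_*$ points. The null distribution uses the even nodes and the alternative uses the odd ones. This moves the distribution by about $\pi S(\sigma)/k_*$. After a small common component is added, the move cannot be detected.

The alternative also changes the masses of the clusters by $u/\sqrt n$. The first change affects the distribution function inside the clusters, and the second affects it mainly between them. Their contributions to $W_1$ therefore add, which explains the sum in Theorem~\ref{thm:main}. The details are in Appendix~\ref{app:lower}.

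\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} determines the worst-case separation to first order. It locates the point at which more studies stop helping: $n=4^t$ studies are asymptotically as good as infinitely many, whereas $n=c^t$ studies with $1<c<4$ are not. Its proof also shows that, for $t\ll n/\log n$, a single alternative is asymptotically as hard to detect as the whole composite alternative.

Some questions remain. For $t$ of order $n/\log n$, the constant is the value of a variational problem that we have not solved in closed form. The same is true of $\rho_*$ for error levels outside Lemma~\ref{lem:rho}. We do not bound the speed of convergence. The polynomial $h$ comes from a minimax argument, and we give no algorithm for it. Finally, our result concerns the hardest null distribution, and the critical separation for an arbitrary given $\nu_0$ is not determined here.

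\appendix
\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Approximation of random Lipschitz functions}\label{app:favard}

We prove Theorem~\ref{thm:favard}. Replace $g(x)$ by $\frac k\pi g(\pi x/k)$. The function is still periodic and 1-Lipschitz, degree $k$ becomes frequency $\pi$, and the bound $\pi/(2k)$ becomes $1/2$. Put
\[
a=\tfrac{\sqrt3}2\pi=2.72069\ldots,\qquad d=\pi-a=0.42089\ldots,\qquad \phi=g' .
\]
The spectrum of a periodic function is the set of frequencies $\xi$ for which the coefficient of $e^{i\xi x}$ is nonzero. We need $A$ with spectrum in $[-a,a]$ and $H$ with spectrum in $[-\pi,\pi]$.

\subsection{A stability inequality for Favard's kernel}

For $y\neq0$, define
\[
\Lambda(y)=\int_0^\infty e^{-u|y|}\tanh\frac u2\,du,\qquad
\lambda(y)=\int_0^\infty e^{-u|y|}u\sech\frac u2\,du,\qquad
D(y)=\frac{\sin\pi y}{2\pi}\Lambda(y).
\]
The function $D$ is the classical extremal kernel; see \citet{vaaler}. It is integrable, and
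\begin{equation}\label{eq:D}
\int_\R D(y)e^{-i\xi y}dy=\frac1{i\xi}-\frac{\cot(\xi/2)}{2i}\mathbf 1_{|\xi|\le\pi}\quad(\xi\ne0),\qquad\int_\R|D|=\frac12 .
\end{equation}
To check this, let $\Psi$ be the digamma function and use
$\Psi(x+\frac12)=\log x+2\int_0^\infty\frac{v\,dv}{(v^2+x^2)(e^{2\pi v}+1)}$.
For $\xi>0$, the Fourier transform in \eqref{eq:D}, multiplied by $2\pi i$, equals
\[
\int_0^\infty\tanh\frac u2\Big[\frac u{u^2+(\pi-\xi)^2}-\frac u{u^2+(\pi+\xi)^2}\Big]du
=\Psi\Big(1+\frac\xi{2\pi}\Big)-\Psi\Big(\frac12+\frac{|\pi-\xi|}{2\pi}\Big).
\]
The reflection and recurrence formulas give the first identity. Integrating $D$ against the Fourier series of $\sgn\sin\pi y$ gives $\int|D|=\frac4{\pi^2}\sum_{j\ge0}(2j+1)^{-2}=\frac12$.

Let $\mathcal H$ be the complex Hilbert space with norm $\norm Z^2=\frac1{2\pi}\int_\R\lambda|Z|^2$. The constant function $1$ has norm one. For each $x$, define $Z_x\in\mathcal H$ by
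\[
Z_x(y)=\frac\pi{2i}\int_{y-1/2}^{y+1/2}e^{i\pi v}\phi(x-v)\,dv .
\]
Favard's inequality is the bound $|D*\phi|\le1/2$. The next lemma quantifies its slack.

\begin{lemma}\label{lem:stab}
For all $x$, we have $|Z_x|\le1$ and
\[
\norm{1+Z_x}^2-\pi\ \le\ 2\pi\,(D*\phi)(x)\ \le\ \pi-\norm{1-Z_x}^2 .
\]
\end{lemma}

\begin{proof}
The integral of $|\sin(\pi v+c)|$ over a unit interval is $2/\pi$ for every $c$. Since $\phi$ is real and $|\phi|\le1$, this gives $|Z_x|\le1$. Consequently,
\[
|1\pm Z_x(y)|^2\le2\big(1\pm\re Z_x(y)\big)=\pi\int_{y-1/2}^{y+1/2}\big(|\sin\pi v|\pm\phi(x-v)\sin\pi v\big)\,dv .
\]
The integrand is nonnegative. By evenness of $\lambda$ and $e^{-u|y|}\le e^{-uy}$,
\[
\int_{v-1/2}^{v+1/2}\lambda(y)\,dy\le\int_0^\infty e^{-u|v|}\,2\sinh\frac u2\,\sech\frac u2\,du=2\Lambda(v).
\]
Integrating against $\lambda(y)/(2\pi)$ gives
$\norm{1\pm Z_x}^2\le2\pi\int\big(|D(v)|\pm D(v)\phi(x-v)\big)dv$.
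Now apply \eqref{eq:D}.
\end{proof}

\subsection{Frequency filters}

For a compactly supported $T$ in the Sobolev space $H^1(\R)$, put
\[
\check T(y)=\frac1{2\pi}\int T(s)e^{isy}ds,\qquad\ell_T(Z)=\int\check T(y)Z(y)\,dy .
\]
Then $\check T$ is integrable and $\ell_T(1)=T(0)$. The periodic function $x\mapsto\ell_T(Z_x)$ is the convolution of $\phi$ with $\check T(y)e^{i\pi y}$ and with $\frac\pi{2i}e^{i\pi y}\mathbf 1_{|y|\le1/2}$. Its Fourier coefficient at $\xi=\pi+s$ is therefore
\begin{equation}\label{eq:mult}
T(s)\cdot\frac\pi i\,\frac{\sin(s/2)}s\cdot\hat\phi(\xi).
\end{equation}
In particular, its spectrum lies in $\pi+\operatorname{supp}T$. Define the quadratic forms
\[
\mathcal N_1(T)=1.021\int\big(|T'|^2+0.73^2|T|^2\big),\qquad
\mathcal N_2(T)=1.1\int\big(|T'|^2+0.6^2|T|^2\big).
\]

\begin{lemma}\label{lem:norms}
For $j=1,2$ and $Z\in\mathcal H$, we have $|\ell_T(Z)|^2\le\mathcal N_j(T)\norm Z^2$.
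\end{lemma}

\begin{proof}
Integrating $\sech(u/2)=2\int_0^\infty\cos(uv)\sech(\pi v)\,dv$ by parts and taking Laplace transforms gives
\[
\lambda(y)=\int_0^\infty\frac{d\mu(v)}{y^2+v^2},\qquad d\mu(v)=2\pi v\sech(\pi v)\tanh(\pi v)\,dv .
\]
For $y_0>0$, the Cauchy--Schwarz inequality yields
$\lambda(y_0)^2\le\lambda(y)\int(y^2+v^2)(y_0^2+v^2)^{-2}d\mu$. That is,
\[
\frac1{\lambda(y)}\le\frac1{\lambda(y_0)}+\frac{|\lambda'(y_0)|}{2y_0\lambda(y_0)^2}(y^2-y_0^2).
\]
For $y>0$, we also have $\lambda(y)=2\sum_{j\ge0}(-1)^j(y+j+\frac12)^{-2}$. With Catalan's constant $\mathsf G=0.9159655\ldots$, this gives
\begin{align*}
\lambda(1)&=8(1-\mathsf G)=0.672275\ldots,&|\lambda'(1)|&=32-\pi^3=0.993723\ldots,\\
\lambda(2)&=8(\mathsf G-\tfrac89)=0.216613\ldots,&|\lambda'(2)|&=\pi^3-\tfrac{832}{27}=0.191461\ldots.
\end{align*}
Taking $y_0=2$ and then $y_0=1$, we obtain
\begin{align*}
1/\lambda(y)&\le1.021y^2+0.537\le1.021(y^2+0.73^2),\\
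1/\lambda(y)&\le1.1y^2+0.389\le1.1(y^2+0.6^2).
\end{align*}
The claim follows from $|\ell_T(Z)|^2\le2\pi\norm Z^2\int|\check T|^2/\lambda$ and Plancherel's identity.
\end{proof}

The next lemma is the only step of this appendix that uses the numerical value of $a$.

\begin{lemma}\label{lem:filters}
There are finitely many numbers $b_i\in(0,2]$ and real functions $Q_i,T_i\in H^1(\R)$ such that:
\begin{itemize}
\item[(a)] $Q_i$ is supported in $[b_i-a,0]$, and $T_i$ is supported in $[-a,b_i]$;
\item[(b)] $Q_i(s)=|s|/\cos(s/2)$ on $[-d,0]$, and $\sum_iT_i(0)=1$;
\item[(c)] $\big|\sum_i\ell_{Q_i}(Y)\overline{\ell_{T_i}(Z)}\big|\le\norm Y\norm Z$ for all $Y,Z\in\mathcal H$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{\textbf{The functions $Q_i$.}} Let $\chi(s)=s/\cos(s/2)$, so that $\chi(d)=0.43038\ldots$. For $0\le b\le2$, let
\[
Q^b(s)=\chi(|s|)\ \text{ on }[-d,0],\qquad
Q^b(s)=\chi(d)\frac{\sinh(0.73(s+a-b))}{\sinh(0.73(a-d-b))}\ \text{ on }[b-a,-d],
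\]
and $Q^b=0$ elsewhere. On $[0,d]$, the function $\chi$ is convex and $1\le\chi'\le1.07$. Hence
\[
\int_0^d\chi'^2\le2.07\chi(d)-1.07d\le0.4406,\qquad\int_0^d\chi^2\le\frac{d\,\chi(d)^2}3\le0.026 .
\]
The interval $[b-a,-d]$ contributes $1.021\cdot0.73\,\chi(d)^2\coth(0.73(a-d-b))$ to $\mathcal N_1$. Therefore
\[
\mathcal N_1(Q^b)\le M(b):=0.464+0.139\coth\big(0.73(a-d-b)\big).
\]

\underline{\textbf{The functions $T_i$.}} For $b>0$, put
\[
K(b)=\frac1{0.66\,[\coth(0.6a)+\coth(0.6b)]}.
\]
Let $G^b$ vanish outside $[-a,b]$, with
\[
G^b(s)=K(b)\frac{\sinh(0.6(s+a))}{\sinh(0.6a)}\ \text{ on }[-a,0],\qquad
G^b(s)=K(b)\frac{\sinh(0.6(b-s))}{\sinh(0.6b)}\ \text{ on }[0,b].
\]
Set $G^0=0$ and $K(0)=0$. By integration by parts, the $\mathcal N_2$ inner product of $G^b$ with any real $T$ supported in $[-a,b]$ is $T(0)$. So the inner product of $G^b$ and $G^{b'}$ is $K(b\wedge b')$. Given a partition $0=b_0<\dots<b_J=2$, define
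\[
\Theta=\sum_{i=1}^J\frac{K(b_i)-K(b_{i-1})}{M(b_i)},\qquad
Q_i=Q^{b_i},\qquad T_i=\frac{G^{b_i}-G^{b_{i-1}}}{\Theta\,M(b_i)} .
\]
Then (a) and (b) hold, the $T_i$ are $\mathcal N_2$-orthogonal, and $\sum_i\mathcal N_1(Q_i)\mathcal N_2(T_i)\le1/\Theta$. By Lemma~\ref{lem:norms} and Bessel's inequality,
$\sum_i|\ell_{T_i}(Z)|^2/\mathcal N_2(T_i)\le\norm Z^2$. The Cauchy--Schwarz inequality now gives
\[
\Big|\sum_i\ell_{Q_i}(Y)\overline{\ell_{T_i}(Z)}\Big|^2
\le\norm Z^2\sum_i|\ell_{Q_i}(Y)|^2\mathcal N_2(T_i)\le\frac{\norm Y^2\norm Z^2}\Theta .
\]

\underline{\textbf{The choice of partition.}} As the mesh tends to zero, $\Theta\to\int_0^2dK/M$. It suffices to show that this integral exceeds one. Each of $K$ and $1/M$ has the form $\tau/(c\tau+c')$ with $c,c'>0$, where $\tau=\tanh(0.6b)$ or $\tau=\tanh(0.73(a-d-b))$, respectively. Thus $K$ is concave and increasing in $b$, and $1/M$ is concave and decreasing in $b$. It follows that $1/M$ is a concave function of $K$, so the trapezoidal rule in the variable $K$ gives a lower bound. The values below are rounded down, which only decreases the trapezoidal sum.
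\begin{center}
\begin{tabular}{lccccc}
\toprule
$b$&0&0.5&1&1.5&2\\
\midrule
$K(b)$&0&0.335&0.515&0.612&0.664\\
$1/M(b)$&1.631&1.600&1.533&1.372&0.901\\
\bottomrule
\end{tabular}
\end{center}
They give $\int_0^2dK/M\ge0.541+0.281+0.140+0.059>1.02$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:favard}}

Let $\Pi$ be the orthogonal projection of $\mathcal H$ with kernel $\bigcap_i\ker\ell_{Q_i}$. Then $\Pi Z$ is a linear function of the numbers $\ell_{Q_i}(Z)$. Also $\Pi1=0$, because $Q_i(0)=0$. Put
\[
\mathcal B(Y,Z)=\sum_i\ell_{Q_i}(Y)\overline{\ell_{T_i}(Z-\Pi Z)},\qquad Q=\sum_iT_i(0)Q_i .
\]
By Lemma~\ref{lem:filters},
\begin{equation}\label{eq:B}
\mathcal B(Y,1)=\ell_Q(Y),\qquad 2|\mathcal B(Y,Z)|\le\norm{\Pi Y}^2+\norm{Z-\Pi Z}^2 .
\end{equation}
Write $Z=Z_x$ and $Y=Z_x-E[Z_x]$, and define three functions of $x$ by
\begin{align*}
2\pi H&=2\re\ell_Q(E[Z]),\\
2\pi R&=2\pi D*\phi+2\re\mathcal B(Y,1-Z)-\norm{\Pi Y}^2+\norm{\Pi Z}^2,\\
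2\pi A&=\big[2\pi(g-D*\phi)-2\re\ell_Q(Z)\big]+\big[2\re\mathcal B(Y,Z)+\norm{\Pi Y}^2-\norm{\Pi Z}^2\big].
\end{align*}
By \eqref{eq:B}, $g=A+H+R$. Since $|Z|\le1$, the functions $H$ and $R$ are bounded by a universal constant.

\medskip\noindent\underline{\textbf{The spectra.}} The function $H$ is nonrandom, and its spectrum lies in $[-\pi,\pi]$ by \eqref{eq:mult}.

Consider the first bracket in $A$. By \eqref{eq:D}, the Fourier coefficient of $2\pi(g-D*\phi)$ vanishes for $\xi>\pi$ and equals $\frac\pi i\cot(\xi/2)\hat\phi(\xi)$ for $a\le\xi\le\pi$. By \eqref{eq:mult} and Lemma~\ref{lem:filters}(b), the same holds for $\ell_Q(Z)$, while $\overline{\ell_Q(Z)}$ has only negative frequencies. The bracket is real, so its spectrum lies in $[-a,a]$.

The second bracket is a linear combination of products $\ell_{Q_i}(\cdot)\overline{\ell_{T_i}(\cdot)}$ and $\ell_{Q_i}(\cdot)\overline{\ell_{Q_j}(\cdot)}$ and their conjugates, with arguments $Y$ or $Z$. By Lemma~\ref{lem:filters}(a), their spectra lie in $[b_i-a,0]-[-a,b_i]=[-a,a]$.

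\medskip\noindent\underline{\textbf{The upper bound on $R$.}} Since $\Pi(1-Z)=-\Pi Z$, \eqref{eq:B} gives
\[
2\re\mathcal B(Y,1-Z)\le\norm{\Pi Y}^2+\norm{1-Z}^2-\norm{\Pi Z}^2 .
\]
Hence $2\pi R\le2\pi D*\phi+\norm{1-Z}^2\le\pi$ by Lemma~\ref{lem:stab}.

\medskip\noindent\underline{\textbf{The lower bound on $E[R]$.}} Since $E[Y]=0$, we have $E[\mathcal B(Y,1-Z)]=-E[\mathcal B(Y,Y)]$ and $E\norm{\Pi Z}^2\ge E\norm{\Pi Y}^2$. By \eqref{eq:B}, $2|\mathcal B(Y,Y)|\le\norm Y^2$. Lemma~\ref{lem:stab} therefore gives
\[
2\pi E[R]\ge E\norm{1+Z}^2-\pi-E\norm Y^2=\norm{1+E[Z]}^2-\pi\ge-\pi .
\]
Undoing the rescaling completes the proof.\qed

\section{Upper bound on the Wasserstein distance}\label{app:w1}

We first move Theorem~\ref{thm:favard} to the interval. As in the theorem of \citet{nikolskii} for a single function, the error acquires the weight $\sqrt{p(1-p)}$. Throughout this appendix, $k_0=\frac{\sqrt3}2k$.

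\begin{lemma}\label{lem:interval}
Let $\eta\in(0,1)$, and let $k$ be large enough in terms of $\eta$. Let $f$ be drawn at random from a finite set of 1-Lipschitz functions on $[0,1]$. There are a random polynomial $q$ of degree at most $k_0$ and a nonrandom polynomial $h$ of degree at most $k$ such that, on $[0,1]$,
\[
|h|\le\frac Ck,\qquad0\le q+h-f\le\frac Ck,\qquad E[q+h-f](p)\le\frac\pi k\big(\sqrt{p(1-p)}+\eta\big).
\]
\end{lemma}

\begin{proof}
Substitute $p=\cos^2(x/2)$. Polynomials in $p$ correspond to even trigonometric polynomials in $x$ of the same degree. Regarded as a function of $x$, $f$ satisfies $|f'|\le\frac12|\sin x|=\sqrt{p(1-p)}$. Fix an even trigonometric polynomial $s$, of degree $L=L(\eta)$, with
\[
\tfrac12|\sin x|<s(x)\le\tfrac12|\sin x|+\tfrac\eta2 .
\]
The function $g(x)=\int_0^xf'/s$ is even, periodic and 1-Lipschitz. Apply Theorem~\ref{thm:favard} to $g$ with $k'=k-2L$. After averaging with the reflection $x\mapsto-x$, we may assume that $A$, $H$ and $R$ are even. Then
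\[
f=A_1+s(H+R)-J,\qquad\text{where }A_1'=sA',\quad J'=s'(H+R).
\]
Both derivatives are odd, so $A_1$ and $J$ are even and periodic. The function $A_1$ is a trigonometric polynomial of degree at most $k_0$. The function $J$ is $(C_\eta/k)$-Lipschitz. By Jackson's theorem, there is an even trigonometric polynomial $A_2$ of degree at most $k_0$ with $|J-A_2|\le C_\eta'/k^2$. Set
\[
h=sH,\qquad q=A_1-A_2+\frac{\pi s}{2k'}+\frac{C'_\eta}{k^2}.
\]
Then $q+h-f=s(\frac\pi{2k'}-R)+(J-A_2)+C'_\eta/k^2$. This is nonnegative, and its mean is at most $\pi s/k'+2C'_\eta/k^2$. All three claims follow for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:w1}]
Every 1-Lipschitz $f$ is within $C/k$ of a polynomial $f_1$ of degree at most $k_0$ that is 1-Lipschitz on $[0,1]$. Indeed, assume $f(1/2)=0$, extend $f$ by constants, and convolve $f(\frac12+\cos x)$ with a Jackson kernel of degree at most $k_0$. This kernel is an even probability density with first absolute moment at most $C/k$. The result is a polynomial in $p=\frac12+\cos x$ within $C/k$ of $f$, whose derivative in $x$ is bounded by $|\sin x|+C/k$. For $p\in[0,1]$ we have $|\sin x|\ge1/2$, so dividing by $1+2C/k$ gives $f_1$.

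Now let $\nu$ be random with finitely many values. Let $f$ be its witness function, and take $q,h$ from Lemma~\ref{lem:interval}. Since $f\le q+h$,
\[
W_1(\nu,\nu_0)\le\int(q+h)\,d(\nu-\nu_0)+\int(q+h-f)\,d\nu_0 .
\]
The last term has mean at most $\frac\pi k(S(\nu_0)+\eta)$. The Bernstein polynomial $q_1=\sum_jf_1(j/t)B_j$ has degree at most $k_0$ and is within $1/(2\sqrt t)$ of $f_1$. It also satisfies $\int q_1\,d(\nu-\nu_0)\le W_1(\tilde P_\nu,\tilde P_{\nu_0})$. Hence
\[
\int q\,d(\nu-\nu_0)\le W_1(\tilde P_\nu,\tilde P_{\nu_0})+C\Big(\frac1k+\frac1{\sqrt t}\Big)\norm{\nu-\nu_0}_{(k_0)} .
\]

Thus every finite convex combination of the inequalities \eqref{eq:w1}, indexed by $\nu$, holds for some $h$ in the compact convex set $\{\deg h\le k,\ \norm h_\infty\le C/k\}$. The inequalities are affine in $h$. By the minimax theorem, any finitely many of them have a common solution in this set. By compactness, all of them do.
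\end{proof}

\section{The Gaussian testing problem}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
For $\sigma=\frac12(\delta_0+\delta_1)$, the problem is a two-sided test of a normal mean with variance $1/4$. Hence $\rho(\sigma)=\theta/2$. For any $\sigma$, each $F_\zeta(x)$ has variance at most $1/4$, so $E|\zeta|_\sigma\le1/2$. Rejecting when $|u+\zeta|_\sigma>1/(2\alpha)$ and using Markov's inequality gives $\rho(\sigma)\le1/(2\alpha)+1/(2\beta)$.

Now let $\alpha\le0.2$ and $\beta\le0.4$. We use the following theorem of \citet{sb}: if $\alpha\le0.215$, a nonnegative quadratic form in centered Gaussian variables with mean at most one exceeds $z^2$ with probability at most $\alpha$. It shows that the test rejecting when $2\norm{F_{u+\zeta}}_{L_2[0,1]}>z$ has level $\alpha$.

Suppose that $|u|_\sigma\ge\theta/2$. The component of $2F_{u+\zeta}$ along $F_u$ is normal, with mean $2\norm{F_u}_{L_2}\ge\theta$ and standard deviation $v\le1$. So the type II error is at most $P(|\theta+vZ|\le z)$. It remains to check that this probability increases in $v\in(0,1]$. Its derivative has the sign of $(\theta-z)e^{2\theta z/v^2}-(\theta+z)$. We have $z\ge1.28$ and $P(|z+0.2+Z|\le z)>0.41$, so $\theta\ge z+0.2$. Therefore
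\[
\frac{\theta+z}{\theta-z}\le1+10z\le e^{2.9z}\le e^{2\theta z/v^2}.\qedhere
\]
\end{proof}

We also need to know that slightly increasing the separation lowers both errors, uniformly in $\sigma$.

\begin{lemma}\label{lem:slack}
For $\eta>0$, there are $\gamma\in(0,\beta/2]$ and $\delta_0\in(0,\gamma]$, depending only on $\alpha,\beta,\eta$, with the following property. For every $\sigma$ and $r>\rho(\sigma)$, there is a bounded convex set $\mathcal C$ such that the test which accepts on $\mathcal C$, and rejects with probability $1-\gamma$ outside $\mathcal C$, has errors at most $\alpha-\delta_0$ and $\beta-\delta_0$ against $|u|_\sigma\ge(1+\eta)r$.
\end{lemma}

\begin{proof}
The sphere $\{|u|_\sigma=r\}$ is compact. By the minimax theorem, there are a least favorable prior on it and a level-$\alpha$ test that is most powerful against this prior and has type II error at most $\beta$ on the sphere. The likelihood ratio of the prior is a mixture of exponentials of nonconstant affine functions. It is thus convex, analytic and nonconstant, and its level sets are null. By the Neyman--Pearson lemma, the test almost surely has a convex acceptance region $\mathcal C_0$, with $P(\zeta\in\mathcal C_0)=1-\alpha$.

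The function $u\mapsto P(u+\zeta\in\mathcal C_0)$ is log-concave \citep{prekopa}. Restricting it to rays shows that, for $|u|_\sigma\ge(1+\eta)r$, it is at most
\[
\beta'=\beta\Big(\frac\beta{1-\alpha}\Big)^\eta<\beta .
\]
Take $\gamma=(\beta-\beta')/2$ and $\delta_0=\alpha\gamma/2$, and intersect $\mathcal C_0$ with a sufficiently large ball.
\end{proof}

\section{Upper bound on the critical separation}\label{app:upper}

\subsection{The moment test and the chi-squared test}

\begin{proof}[Proof of Lemma~\ref{lem:coef}]
Assume $\norm q_\infty=1$. Since $q^\sharp(0)=q(0)$ and $q^\sharp(t)=q(1)$, we may take $0<j<t$. Put $r=j/t$, $w=re^{ix}+1-r$ and $p=re^{ix}/w$. Then $w^tq(p)=\sum_lq^\sharp(l)B_l(r)e^{ilx}$, so
\[
|q^\sharp(j)|\,B_j(r)\le\frac1{2\pi}\int_{-\pi}^\pi|w|^t|q(p)|\,dx .
\]
Define $y\ge0$ by $\cosh y=|p|+|1-p|=1/|w|$. Bernstein's inequality on the ellipse with foci $0$ and $1$ gives $|q(p)|\le e^{y\deg q}$. By \eqref{eq:I},
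\[
|w|^t|q(p)|\le|w|^{\eta t}\Big(\frac{e^{\kappa y}}{\cosh y}\Big)^{(1-\eta)t}\le|w|^{\eta t}e^{(1-\eta)tI(\kappa)} .
\]
Moreover, $|w|^2=1-4r(1-r)\sin^2(x/2)\le\exp(-4r(1-r)x^2/\pi^2)$. Hence
\[
\frac1{2\pi}\int_{-\pi}^\pi|w|^{\eta t}dx\le\sqrt{\frac\pi{8\eta tr(1-r)}} .
\]
The claim follows from the Stirling bound $B_j(r)\ge(8tr(1-r))^{-1/2}$ \citep[Chapter 10, Lemma 7]{ms}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
\underline{\textbf{The moment test.}} Lemma~\ref{lem:coef} with $\kappa=k_*/t$ gives $|h^\sharp|\le C_\eta n^{(1-\eta)/2}/k$. The statistic therefore has standard deviation at most $C_\eta n^{-\eta/2}/k$, and Chebyshev's inequality proves both claims about $\psi_1$.

\underline{\textbf{The chi-squared test.}} Let
\[
m=\lfloor n/3\rfloor,\quad\Sigma=E_{P_\nu}[vv^\top],\quad\Delta=E_{P_\nu}[v]-E_{P_{\nu_0}}[v],\quad\Omega=\hat\Sigma+\log n\cdot\mathrm{Id}.
\]
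Since $t\le n$, we have $N\le2\sqrt{n\log n}$. The expected squared Frobenius norm of $\hat\Sigma-\Sigma$ is at most $N^2/m=O(\log n)$. Thus $\Sigma\preceq\Omega$ with probability $1-O(1/\log n)$.

Condition on a first block for which this holds. The statistic has mean $s=\Delta^\top\Omega^{-1}\Delta$ and variance at most $2s/m+N/m^2$. By Chebyshev's inequality, the test errs with probability $O(1/\log n)$ if $s=0$ or if $s$ is at least twice the threshold. The threshold is $O(n^{-3/4}\log^{5/4}n)$.

The series in \eqref{eq:I} gives $I(\frac{\sqrt3}2\kappa)\le\frac34I(\kappa)$. So if $\deg q\le k_0$ and $\norm q_\infty\le1$, Lemma~\ref{lem:coef} gives $|q^\sharp|\le C_\eta n^{3(1-\eta)/8}$. Write $q^\sharp=c^\top v$. Both $c^\top\hat\Sigma c$ and $|c|^2$ are averages of $(q^\sharp)^2$. Therefore
\[
\Big(\int q\,d(\nu-\nu_0)\Big)^2=(c^\top\Delta)^2\le s\cdot c^\top\Omega c\le C_\eta\,s\,n^{3(1-\eta)/4}\log n .
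\]
If $\norm{\nu-\nu_0}_{(k_0)}\ge n^{-\eta/4}$, it follows that $s\ge n^{-3/4+\eta/4}/(C_\eta\log n)$. For large $n$, this exceeds twice the threshold.
\end{proof}

\subsection{The test based on observed proportions}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Take $\gamma,\delta_0$ from Lemma~\ref{lem:slack}. Choose an integer $J\ge1/\eta$ with $1/(4J\eta^2)\le\delta_0/2$. Let $\mathcal A$ be the operator that averages a function over each of $J$ equal cells of $[0,1]$. Let $F$, $F_0$ and $\hat F$ be the distribution functions of $\tilde P_\nu$, of $\tilde P_{\nu_0}$ and of the observed proportions.

\underline{\textbf{Variation within cells.}} For every $y$, we have $\norm{(\mathrm{Id}-\mathcal A)\mathbf 1_{[y,1]}}_{L_2}^2\le1/(4J)$. Hence $E\lVert(\mathrm{Id}-\mathcal A)(\hat F-F)\rVert_{L_1}^2\le1/(4Jn)$. Consider the test that rejects when
\[
\sqrt n\,\lVert(\mathrm{Id}-\mathcal A)(\hat F-F_0)\rVert_{L_1}>\eta .
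\]
Both its errors are at most $\delta_0/2$ against $\sqrt n\norm{(\mathrm{Id}-\mathcal A)(F-F_0)}_{L_1}\ge2\eta$.

\underline{\textbf{Cell averages.}} Round each $X_i/t$ at random to an endpoint of its cell, preserving its mean. Then, with probability $\eta$, replace it by a uniformly chosen grid point. Let $\mathcal R$ be the resulting map on distributions, and put $\sigma=\mathcal R\nu_\infty$. Then $\sigma$ charges every grid point, $W_1(\sigma,\nu_\infty)\le2\eta$, and $\mathcal R\tilde P_{\nu_0}\to\sigma$. Rounding replaces $F$ by $\mathcal AF$, so
\[
u=\sqrt n\,(\mathcal R\tilde P_\nu-\mathcal R\tilde P_{\nu_0})\quad\text{satisfies}\quad|u|_\sigma=(1-\eta)\sqrt n\norm{\mathcal A(F-F_0)}_{L_1}.
\]
Apply the test of Lemma~\ref{lem:slack}, with $r=\rho(\sigma)+\eta$, to $\sqrt n$ times the difference between the observed grid frequencies and $\mathcal R\tilde P_{\nu_0}$.

Any sequence of mixing distributions has a subsequence along which $u$ converges or tends to infinity. If $u\to u_\infty$, the statistic converges in law to $u_\infty+\zeta$, and the boundary of $\mathcal C$ is null. If $u$ tends to infinity, the acceptance probability tends to $\gamma\le\beta-\delta_0$, because $\mathcal C$ is bounded. Thus the errors are at most $\alpha-\delta_0+o(1)$ and $\beta-\delta_0+o(1)$, uniformly over $|u|_\sigma\ge(1+\eta)r$.

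Let $\psi_3$ reject when either test does. By the triangle inequality, every $\nu$ in the statement is covered by one of the two tests. The lemma follows with $\delta=\delta_0/4$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:main}}

If $t>n$, hypergeometric subsampling turns each count into a count out of $n$ trials. Hence $\epsilon_*(n,t)\le\epsilon_*(n,n)$. By \eqref{eq:sandwich}, both $\bar\epsilon(n,t)$ and $\bar\epsilon(n,n)$ are then asymptotic to $\rho_*/\sqrt n$. We may therefore assume $t\le n$.

Suppose that the upper bound fails. Then, for some $c>0$, there is a sequence $(n,t,\nu_0)$ with $n\wedge t\to\infty$ along which no valid test has type II error at most $\beta$ at separation $(1+c)\bar\epsilon$. Pass to a subsequence along which $\nu_0\to\nu_\infty$ weakly. Fix $\eta\in(0,1/2)$ and consider $\max(\psi_1,\psi_2,\psi_3)$. By Lemmas~\ref{lem:tests} and~\ref{lem:coarse}, it is eventually valid.

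Let $\nu$ be a distribution at which its type II error exceeds $\beta$. Far enough along the sequence, $\nu$ must fail all three separation conditions in those lemmas. Since $k/\sqrt t\le\sqrt{\log n}$, the second and third terms of \eqref{eq:w1} are then at most $o(1/k)$. Thus
\[
W_1(\nu,\nu_0)\le\frac{\pi(S(\nu_0)+2\eta)}{(1-\eta)k_*}+\frac1{\sqrt n}\Big[2\eta+\frac{1+\eta}{1-\eta}\big(\rho(\sigma)+\eta\big)\Big].
\]
The function $\sqrt{p(1-p)}$ is $\frac12$-H\"older with constant one, so $S(\nu_0)\le S(\sigma)+\sqrt{2\eta}+o(1)$. By \eqref{eq:sandwich}, the right-hand side is eventually at most $(1+C_{\alpha,\beta}\sqrt\eta)\,\bar\epsilon$. For small $\eta$, this is a contradiction.\qed

\section{Lower bound on the critical separation}\label{app:lower}

Consider any sequence with $n\wedge t\to\infty$. By \eqref{eq:sandwich}, we may pass to a subsequence along which
\[
\frac1{k_*\bar\epsilon}\to c_1,\qquad\frac1{\sqrt n\,\bar\epsilon}\to c_2 .
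\]
Since $S$ and $\rho$ are bounded, $\sup_\sigma\{\pi c_1S(\sigma)+c_2\rho(\sigma)\}=1$. Fix $\sigma=\sum_iw_i\delta_{p_i}$, $0<r<\rho(\sigma)$ and $\eta\in(0,1)$. It suffices to prove
\begin{equation}\label{eq:goal}
\liminf\frac{\epsilon_*}{\bar\epsilon}\ge c_1\frac{\pi S(\sigma)-\eta}{1+\eta}+c_2(1-\eta)r .
\end{equation}

\subsection{The mixing distributions}

Let $d\mu=dp/(\pi\sqrt{p(1-p)})$ be the arcsine law. Choose an open neighborhood $U$ of the atoms of $\sigma$ in $[0,1]$, so small that $\int_U|F_u|\le\frac\eta4|u|_\sigma$ for all $u$. This is possible because $u$ ranges over a finite-dimensional space.

Next, choose polynomials $\omega_i\ge0$ on $[0,1]$ with $\int\omega_i\,d\mu=1$. Let $F_i$ be the distribution function of $\omega_i\mu$, and put $\omega=\sum_iw_i\omega_i$. Taking each $\omega_i\mu$ sufficiently close to $\delta_{p_i}$ in the weak topology, we can ensure that, for all $u$,
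\begin{equation}\label{eq:choice}
\Big(\int_U-\int_{U^c}\Big)\omega\,dp\ge\pi S(\sigma)-\eta,\qquad
\Big(\int_{U^c}-\int_U\Big)\Big|\sum_iu_iF_i\Big|\,dp\ge(1-\eta)|u|_\sigma .
\end{equation}
These polynomials do not depend on $n$ or $t$. Let $L$ bound their degrees, and set $N=\lceil(1+\eta)k_*\rceil+L$.

For $b\in\{0,1\}$, let $\gamma_b$ be the law of $\cos^2(x/2)$ when $x$ is uniform on the $N$ points $(2l+b)\pi/N$ of the circle. Both $\gamma_0$ and $\gamma_1$ agree with $\mu$ on polynomials of degree less than $N$. In particular, each $\omega_i\gamma_b$ is a probability measure.

Let $y=\operatorname{artanh}(k_*/t)$ if $k_*<t$, and $y=0$ otherwise. Let $\mu_y$ be the law of $\frac12(1+\cos x/\cosh y)$ for $x$ uniform on the circle. For fixed $u$ and large $n$, define the mixing distributions
\[
\nu_{b,u}=(1-n^{-\eta/2})\sum_i\Big(w_i+\frac{u_i}{\sqrt n}\Big)\omega_i\gamma_b+n^{-\eta/2}\mu_y .
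\]
The null distribution is $\nu_{0,0}$, and the alternatives are the $\nu_{1,u}$.

\subsection{Their Wasserstein distance}

The measure $\gamma_1-\gamma_0$ has atoms of alternating sign at $\cos^2(l\pi/(2N))$, $0\le l\le N$. Their sizes are $1/N$ at the two endpoints and $2/N$ elsewhere. Up to an overall sign, its distribution function is therefore $G_0(p)=N^{-1}\sgn\sin Nx$, where $p=\cos^2(x/2)$ and $0<x<\pi$. The distribution function of $\omega(\gamma_1-\gamma_0)$ is
\[
G_1(p)=\omega(p)G_0(p)-\int_0^p\omega'G_0 .
\]
As $NG_0\to0$ weakly, $N|G_1|\to\omega$ boundedly almost everywhere. The distribution function $G_2$ of $\sum_iu_i\omega_i\gamma_1$ converges boundedly to $\sum_iu_iF_i$. Furthermore,
\[
\frac{W_1(\nu_{1,u},\nu_{0,0})}{1-n^{-\eta/2}}=\int_0^1\Big|G_1+\frac{G_2}{\sqrt n}\Big|
\ge\Big(\int_U-\int_{U^c}\Big)|G_1|+\frac1{\sqrt n}\Big(\int_{U^c}-\int_U\Big)|G_2| .
\]
Since $N\sim(1+\eta)k_*$, \eqref{eq:choice} gives, for each fixed $u$,
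\begin{equation}\label{eq:sep}
\liminf\frac{W_1(\nu_{1,u},\nu_{0,0})}{\bar\epsilon}\ge c_1\frac{\pi S(\sigma)-\eta}{1+\eta}+c_2(1-\eta)|u|_\sigma .
\end{equation}

\subsection{Their chi-squared distance}

Regard polynomials in $p=\cos^2(x/2)$ as trigonometric polynomials in $x$. Any such $q$ satisfies
\[
\int q\,d(\gamma_0-\gamma_1)=2\sum_{l\text{ odd}}\hat q(lN).
\]
For $q=\omega_iB_j$, the coefficient $\hat q(lN)$ involves only those $\hat B_j(m)$ with $|m|\ge|l|(1+\eta)k_*$. If $k_*=t$, these all vanish, and $P_{\nu_{1,u}}=P_{\nu_{0,u}}$.

Suppose that $k_*<t$. We have
\[
\Big|\cos^2\frac{x\pm iy}2\Big|=\frac{\cosh y+\cos x}2,\qquad\Big|\sin^2\frac{x\pm iy}2\Big|=\frac{\cosh y-\cos x}2 .
\]
Shifting the contour in the integral for $\hat B_j(m)$ thus gives
\[
|\hat B_j(m)|\le e^{-|m|y}(\cosh y)^t\,P_{\mu_y}(j).
\]
By the choice of $y$, $e^{-k_*y}(\cosh y)^t=e^{-tI(k_*/t)}=n^{-1/2}$. In particular, $e^{-k_*y}\le n^{-1/2}$. So for $|m|\ge|l|(1+\eta)k_*$, we have $|\hat B_j(m)|\le n^{-|l|(1+\eta)/2}P_{\mu_y}(j)$. Summing over $l$ gives
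\[
|P_{\nu_{1,u}}(j)-P_{\nu_{0,u}}(j)|\le C_{\sigma,\eta}\,n^{-(1+\eta)/2}P_{\mu_y}(j).
\]
Since $P_{\nu_{0,u}}(j)\ge n^{-\eta/2}P_{\mu_y}(j)$, we conclude in both cases that
\begin{equation}\label{eq:chi}
\chi^2(P_{\nu_{1,u}},P_{\nu_{0,u}})=O(n^{-1-\eta/2}).
\end{equation}

\subsection{The lower bound in Theorem~\ref{thm:main}}

Suppose that \eqref{eq:goal} fails. By \eqref{eq:sep}, along a subsequence there are valid tests of $\nu_{0,0}$ whose type II error at $\nu_{1,u}$ is at most $\beta+o(1)$, for each fixed $u$ with $|u|_\sigma\ge r$. By \eqref{eq:chi}, the total variation distance between $P^n_{\nu_{1,u}}$ and $P^n_{\nu_{0,u}}$ tends to zero. The same error bound therefore holds at $\nu_{0,u}$.

A sample from $P_{\nu_{0,u}}$ can be generated, without knowing $u$, from $n$ independent labels with law $w+u/\sqrt n$. We thus obtain tests with the same errors in this multinomial experiment. The experiment is locally asymptotically normal, and its limit is the Gaussian problem of Section~\ref{sec:framework}. The power functions are locally equicontinuous in $u$, so they converge pointwise along a subsequence. Any such limit is the power function of a test in the limit experiment \citep[Theorem 15.1]{vdv}. That test has errors at most $\alpha$ and $\beta$ at separation $r<\rho(\sigma)$, which is impossible. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.\qed

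\end{document}
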